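\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{An Aronson-B\'enilan estimate for anisotropic slow diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove an Aronson-B\'enilan estimate for the porous-medium and $p$-Laplace equations with a different exponent in each coordinate direction. It holds in every dimension, with an explicit constant, for a set of exponents which strictly contains the slow-diffusion range where Barenblatt solutions exist. The proof is a maximum principle for a Li-Yau quantity with a reduced gradient term. We deduce a Harnack inequality, the H\"older regularity of the free boundary outside the initial support, and the optimal regularity of the Barenblatt profiles. We also show that the estimate can fail when the exponents are too far apart.
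\end{abstract}

\maketitle

\section{Introduction}

We study non-negative solutions, on $\R^d\times(0,\infty)$, of the anisotropic porous-medium equation
\begin{equation}\label{PM}\tag{PM}
\partial_t u=\sum_{i=1}^d\partial_i^2(u^{m_i}),\qquad m_i\ge1,
\end{equation}
and of the anisotropic $p$-Laplace equation
\begin{equation}\label{PL}\tag{PL}
\partial_t u=\sum_{i=1}^d\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big),\qquad p_i\ge2.
\end{equation}
To treat them together, we set $(k_i,q_i)=(m_i-1,2)$ for \eqref{PM}, $(k_i,q_i)=(p_i-2,p_i)$ for \eqref{PL}, and $k_*=\max_ik_i$. A self-similar solution of constant mass has the form $t^{-\alpha}F(t^{-\beta_1}x_1,\dots,t^{-\beta_d}x_d)$, where $\alpha>0$ and $\beta_i\in\R$ are determined by
\begin{equation}\label{exponents}
\alpha k_i+q_i\beta_i=1,\qquad \sum_i\beta_i=\alpha .
\end{equation}
These numbers separate two regimes.
\begin{itemize}
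\item In the \emph{Barenblatt range}, all the $k_i$ are positive and $\alpha k_*<1$, so that self-similar solutions spread in every direction. For \eqref{PM} this reads $1<m_i<\bar m+\frac2d$, with $\bar m$ the arithmetic mean of the $m_i$. For \eqref{PL} it reads $2<p_i<\bar p\,(1+\frac1d)$, with $\bar p$ the harmonic mean of the $p_i$.
\item If $\alpha k_*\ge1$, some $\beta_i$ is non-positive, and arguments based on comparison with an expanding Barenblatt solution are no longer available.
\end{itemize}

For \eqref{PM}, fundamental solutions were constructed by Song and Jian \cite{SJ}, and continuity of solutions was studied by Henriques \cite{Hen}. In the Barenblatt range, Feo, V\'azquez and Volzone \cite{FVV} constructed a continuous, compactly supported self-similar profile, and proved that it describes solutions and their supports for large times. They leave the regularity of the free boundary as an open problem \cite[Sections 1 and 8]{FVV}. For \eqref{PL}, the speed of propagation was estimated by D\"uzg\"un, Mosconi and Vespri \cite{DMV}. Ciani, Mosconi and Vespri \cite{CMV} then obtained Barenblatt solutions and an intrinsic Harnack inequality in the Barenblatt range (with $\bar p<d$), and asked whether such an inequality persists beyond it.

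The isotropic regularity theory rests on a one-sided estimate. Aronson and B\'enilan \cite{AB} proved that non-negative solutions of $\partial_tu=\Delta u^m$ satisfy
\begin{equation}\label{classical}
\partial_tu+\frac{\alpha}{t}\,u\ \ge\ m\,u^{m-2}|\nabla u|^2 ,
\end{equation}
which for $m=1$ is the Li-Yau inequality \cite{LY}. From it, Caffarelli and Friedman \cite{CF} derived the H\"older regularity of the free boundary. The estimate was extended to filtration equations by Crandall and Pierre \cite{CP}, to the $p$-Laplacian by Esteban and V\'azquez \cite{EV}, and to manifolds in \cite{LNVV}. The weaker bound $\partial_tu\ge-Cu/t$ holds for order-preserving flows generated by an operator which is homogeneous of degree larger than one, by a scaling argument of B\'enilan and Crandall \cite{BC}.

When the exponents differ, the operator is not homogeneous, and there is no single pressure variable whose Laplacian one could estimate. To our knowledge, not even the bound $\partial_tu\ge-Cu/t$ was known in this case. We prove here the analogue of \eqref{classical} for both equations, in the whole Barenblatt range and beyond.

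\subsection{Main Results}

Throughout, $u$ is the solution of \eqref{PM} or \eqref{PL} with a continuous, compactly supported datum $u_0\ge0$ (see Section \ref{sec:solutions}). The gradient term of \eqref{classical} is replaced by
\[
I[u]:=\sum_i\frac{4}{m_i}\big|\partial_iu^{m_i/2}\big|^2
\qquad\text{or}\qquad
I[u]:=\sum_i\Big|\frac{p_i}{p_i-1}\,\partial_iu^{(p_i-1)/p_i}\Big|^{p_i}
\]
respectively. For positive $u$, these are equal to $\sum_im_iu^{m_i-2}|\partial_iu|^2$ and $\sum_i|\partial_iu|^{p_i}/u$. Our only assumption on the exponents is
\begin{equation}\label{H}\tag{H}
\kappa:=1-\alpha k_*+\sum_i\beta_ik_i>0,
\end{equation}
and we set $\gamma:=2\alpha/\kappa$.

\begin{theorem}[Anisotropic Aronson-B\'enilan estimate]\label{thm:main}
Assume \eqref{H}. Then $I[u]\in L^1_{loc}(\R^d\times(0,\infty))$ and, in the sense of distributions,
\begin{equation}\label{AB}
\partial_tu+\frac{\gamma}{t}\,u\ \ge\ \frac12\,I[u].
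\end{equation}
Moreover, $t\mapsto t^\gamma u(x,t)$ is non-decreasing for every $x$.
\end{theorem}

If $\alpha k_*<1$, all the $\beta_i$ are positive, so \eqref{H} holds in the whole Barenblatt range. In terms of the original exponents, \eqref{H} is equivalent to
\[
\frac12\sum_i(m_i-\bar m)^2+\max_im_i+1<2\bar m+\frac2d
\]
for \eqref{PM}, and to
\[
\Big(2+\max_ip_i+\sum_ip_i\Big)\sum_i\frac1{p_i}<(d+1)^2
\]
for \eqref{PL}. For instance, $(m_1,m_2)=(3,6)$ and $(p_1,p_2)=(4,9)$ satisfy \eqref{H} and lie outside the Barenblatt range. Since $\gamma$ does not depend on $u_0$, inequality \eqref{AB} extends by approximation to non-negative data in $L^1\cap L^\infty$.

Integrating \eqref{AB} in space, or along segments, gives the following.

\begin{corollary}[Regularizing effects and Harnack inequality]\label{cor:harnack}
Assume \eqref{H}, and let $M=\int u_0$.
\begin{enumerate}
\item For $0<s<t$ we have $\|u(t)-u(s)\|_{L^1}\le2\gamma M\log(t/s)$, and for a.e.\ $t$ we have $\int I[u(t)]\,dx\le2\gamma M/t$.
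\item For every $R>1$ there is $c_R>0$, depending only on $R$ and the exponents, with the following property. If $0<s<t\le Rs$, $0<\lambda\le u(x,s)$, and
\[
|x_i-y_i|^{q_i}\le c_R\,\lambda^{k_i}(t-s)\quad\text{for all }i,
\]
then $u(y,t)\ge\lambda/(2R^\gamma)$.
\end{enumerate}
\end{corollary}

The second point goes beyond the range of exponents of \cite{CMV}. It concerns the Cauchy problem, however, whereas \cite{CMV} treats local solutions.

To describe the free boundary, we introduce the arrival time
\[
T(x):=\inf\{t>0:\ u(x,t)>0\}\in[0,\infty].
\]
By Theorem \ref{thm:main}, $u(x,t)>0$ for all $t>T(x)$. The next result is the anisotropic version of the theorem of Caffarelli and Friedman.

\begin{theorem}[H\"older regularity of the free boundary]\label{thm:fb}
Assume \eqref{H} and $k_i>0$ for all $i$. There is $\nu>0$, depending only on the exponents, such that $\min(T,t_*)$ is locally $\nu$-H\"older continuous on $\R^d\setminus\supp u_0$ for every $t_*>0$. In particular, outside the initial support the free boundary is the H\"older graph $\{t=T(x)\}$.
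\end{theorem}

We call \emph{Barenblatt profile} a non-zero, non-negative $F\in C_c(\R^d)$ such that $t^{-\alpha}F(t^{-\beta_1}x_1,\dots,t^{-\beta_d}x_d)$ is the solution starting from $F$ at time $1$. The profiles constructed in \cite{FVV,CMV} are not explicit, but the gradient term in \eqref{AB} determines their regularity.

\begin{theorem}[Optimal regularity of Barenblatt profiles]\label{thm:profile}
Let $F$ be a Barenblatt profile, with exponents in the Barenblatt range, and let $\theta:=\max_i\frac{k_i}{q_i-1}$. Then $F^\theta$ is Lipschitz on $\R^d$, and $F^{\theta'}$ is not Lipschitz for any $0<\theta'<\theta$.
\end{theorem}

For \eqref{PM}, this says that the pressure associated with the largest exponent is Lipschitz. Finally, some restriction on the anisotropy is necessary, even for the bound without gradient term.

\begin{theorem}[Failure for strong anisotropy]\label{thm:failure}
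Let $d\ge4$, $m_1=1+\frac4{d-3}$ and $m_2=\dots=m_d=1$. There is no constant $C$ such that $\partial_tu\ge-Cu/t$ for all solutions of \eqref{PM}.
\end{theorem}

When $m_2=\dots=m_d=1$, condition \eqref{H} reads $m_1<1+\frac2{d-1}$. In this family, the admissible size of $m_1-1$ is therefore optimal up to a factor which tends to $2$ as $d\to\infty$. We do not determine the exact range of validity, nor the best constants: for equal exponents, \eqref{AB} has $\gamma=2\alpha$ and half the gradient term of \eqref{classical}.

Giving up half of the gradient term is what makes the proof work. The device goes back to Li and Yau \cite{LY}, who used it to absorb negative curvature (see also \cite{LNVV}). Here it absorbs the terms created by the lack of homogeneity. The other ingredient is that the mixed second derivatives compensate exactly for the quartic terms proportional to $(k_i-k_j)^2$.

\subsection{Structure of the paper}

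\begin{itemize}
\item Section 2 fixes the notion of solution, and contains the comparison results and the algebraic inequality used later.
\item Section 3 proves the estimate for positive solutions, first of \eqref{PM} and then of \eqref{PL}.
\item Section 4 deduces Theorem \ref{thm:main} and Corollary \ref{cor:harnack}.
\item Section 5 treats the free boundary and the Barenblatt profiles.
\item Section 6 gives the counterexample.
\end{itemize}

\section{Preliminaries}

\subsection{Solutions and their approximation}\label{sec:solutions}

For \eqref{PM} we use the construction of \cite[Section 3.1]{FVV}. For $\epsilon>0$, the classical theory \cite{LSU} provides a solution $u_\epsilon$ with datum $u_0+\epsilon$ and $\epsilon\le u_\epsilon\le\|u_0\|_\infty+\epsilon$. It is continuous up to $t=0$, and all its derivatives are bounded on $\{t\ge t_0\}$ for each $t_0>0$. The solution $u$ is the pointwise decreasing limit of $u_\epsilon$ as $\epsilon\to0$. It solves \eqref{PM} in the sense of distributions and depends monotonically on $u_0$. It also conserves mass. To see this, test the equation with $\psi=e^{-\langle x/R\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$, use $u^{m_i}\le Cu$ and $|\partial_i^2\psi|\le CR^{-2}\psi$, and let $R\to\infty$.

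For \eqref{PL}, $u$ is the $L^2$ gradient flow of $\sum_i\frac1{p_i}\int|\partial_iu|^{p_i}$. This flow preserves order and is a contraction in $L^r$ for $1\le r\le\infty$ \cite{BC2}. If $u_0\in C_c^\infty$, translation invariance gives
\begin{equation}\label{lip}
\|\partial_iu(t)\|_{L^r}\le\|\partial_iu_0\|_{L^r},\qquad\|\partial_tu\|_\infty\le\|\partial_tu(0)\|_\infty<\infty .
\end{equation}
The flux is then integrable, so mass is conserved. A solution with datum in $C_c$ is a limit of such solutions, uniformly and in $L^1$. It is therefore continuous and conserves mass.

For $\omega,\tau>0$, both flows are invariant under the scaling
\begin{equation}\label{scaling}
u\ \longmapsto\ \omega^{-1}u\big((\omega^{k_1}\tau)^{1/q_1}x_1,\dots,(\omega^{k_d}\tau)^{1/q_d}x_d,\ \tau t\big),
\end{equation}
to which we associate the boxes $Q(\omega,\tau):=\{x:\ |x_i|^{q_i}<\omega^{k_i}\tau\text{ for all }i\}$.

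\subsection{Comparison with barriers}

\begin{lemma}[Kato's inequality]\label{lem:kato}
Let $u$ solve \eqref{PM}, let $\Omega$ be open and $0\le t_1<t_2$. Let $U\ge0$ be a distributional supersolution which is continuous on $\Omega\times[t_1,t_2]$ and smooth where it is positive. Then for all $0\le\psi\in C_c^\infty(\Omega)$,
\[
\int(u-U)_+\psi\,dx\,\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int\sum_i(u^{m_i}-U^{m_i})_+\,\partial_i^2\psi\,dx\,dt .
\]
\end{lemma}

\begin{proof}
We have $\partial_t(u_\epsilon-U)_+\le\sum_i\partial_i^2(u_\epsilon^{m_i}-U^{m_i})_+$ in distributions. Indeed, on $\{U>0\}$ this is Kato's inequality for smooth functions, and on $\{U<u_\epsilon\}$ it follows by subtracting the equations. These two open sets cover the domain because $u_\epsilon>0$. We integrate against $\psi$ and let $\epsilon\to0$.
\end{proof}

\begin{lemma}[Local finite speed of propagation]\label{lem:speed}
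Suppose $k_i>0$ for all $i$. There is $b\in(0,1)$, and for each $\Lambda\ge1$ there is $\vartheta\in(0,\frac12]$, such that the following holds. Let $0\le t_1<t_2\le t_1+\vartheta\tau$. Assume that $u(t_1)=0$ a.e.\ on $x_0+Q(\omega,\tau)$, and that $u\le\Lambda\omega$ on this box for $t\in[t_1,t_2]$. Then $u(t_2)=0$ a.e.\ on $x_0+Q(b\omega,\tau)$.
\end{lemma}

\begin{proof}
By \eqref{scaling} we may take $\omega=\tau=1$ and $x_0=0$. Fix $n\ge3$ with $nk_i\ge q_i-1$ for all $i$. For $A\ge1$, let $\vartheta=\frac1{4A}$ and
\[
U=\Lambda\,\xi_+^n,\qquad\xi=2|x|^2-\tfrac12+A(t-t_1).
\]
On $Q(1,1)\times[t_1,t_2]$ we have $\xi\le2d$. For either equation, the $i$-th diffusion term applied to $U$ is at most $C\xi_+^{n(1+k_i)-q_i}\le C'\xi_+^{n-1}$, with $C'$ independent of $A$. As $\partial_tU=n\Lambda A\,\xi_+^{n-1}$, $U$ is a supersolution for $A$ large.

Where $|x|^2\ge\frac34$ we have $U\ge\Lambda\ge u$. Hence $(u-U)_+$ is supported in a fixed compact subset of $Q(1,1)$, and it vanishes a.e.\ at time $t_1$. It follows that $u(t_2)\le U(t_2)$ a.e.\ in $Q(1,1)$. For \eqref{PM} this is Lemma \ref{lem:kato} with $\psi=1$ near that compact set. For \eqref{PL} we test the difference of the equations with $(u-U)_+$ and use the monotonicity of the flux. Since $U(t_2)=0$ on $\{|x|^2\le\frac18\}$, it remains to choose $b$ so that $Q(b,1)$ lies in this ball.
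\end{proof}

\subsection{A maximum principle on the whole space}

\begin{lemma}[Almost maximum points]\label{lem:max}
Let $L=\partial_t-\sum_i(a_i\partial_i^2+f_i\partial_i)$ have bounded coefficients, with $a_i\ge0$, and let $Z$ be smooth and bounded on $\R^d\times[0,t_*]$. If $\sup tZ>\gamma'>0$, there is a point at which
\[
tZ>\gamma'\qquad\text{and}\qquad LZ>-Z^2/\gamma' .
\]
\end{lemma}

\begin{proof}
Let $N=\sup tZ$, and let $(x_n,t_n)$ maximize $tZ-\langle x\rangle/n$. At these points $tZ\to N$, so $t_n$ and $Z$ stay bounded away from $0$. The optimality conditions give $Z+tLZ=L(tZ)\ge-C/n$. Hence $LZ\ge-Z^2/N-o(1)$, and any large $n$ will do.
\end{proof}

\subsection{An algebraic Lemma}

Both equations will lead to the same expression at a maximum point. This is the only place where \eqref{H} enters.

\begin{lemma}[Coercivity]\label{lem:algebra}
Assume \eqref{H}. Let $X_1,\dots,X_d\ge0$ and $Z\ge0$, and set
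\begin{equation}\label{notation}
X=\sum_iX_i,\qquad P=\sum_ik_iX_i,\qquad Y=Z+\frac X2 .
\end{equation}
If $E_1,\dots,E_d\in\R$ satisfy $\sum_iE_i=-Y$, then
\[
Y\sum_ik_iE_i+ZP-\frac12\sum_iq_iE_i^2\le-\frac{Z^2}{\gamma}.
\]
\end{lemma}

\begin{proof}
Let $s_i=\beta_i/\alpha$. By \eqref{exponents}, $\sum_is_i=1$ and $q_is_i+k_i=1/\alpha$. Expanding $q_i(E_i+s_iY)^2\ge0$, we get
\begin{align*}
\frac12\sum_iq_iE_i^2-Y\sum_ik_iE_i
&\ge-\frac Y\alpha\sum_iE_i-\frac{Y^2}2\sum_is_i\Big(\frac1\alpha-k_i\Big)\\
&=\frac{Y^2}{2\alpha}\Big(1+\sum_i\beta_ik_i\Big).
\end{align*}
On the other hand $ZP\le k_*ZX\le\frac12k_*Y^2$. The expression in the statement is thus at most $-\kappa Y^2/(2\alpha)=-Y^2/\gamma$, and $Y\ge Z\ge0$.
\end{proof}

\section{The estimate for positive solutions}

For a positive, locally Lipschitz function $u$, inequality \eqref{AB} can be written as
\begin{equation}\label{pointwise}
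\frac{I[u]}{2u}-\partial_t\log u\le\frac\gamma t\qquad\text{a.e.}
\end{equation}
In this section, the subscripts $i,j$ on $u$ and $v$ denote spatial derivatives.

\subsection{The porous-medium equation}

\begin{proposition}[Positive solutions of \eqref{PM}]\label{prop:PM}
Assume \eqref{H}. Then each $u_\epsilon$ satisfies \eqref{pointwise}.
\end{proposition}

\begin{proof}
Let $v=\log u_\epsilon$ and $a_i=m_ie^{k_iv}$, and define
\[
X_i=a_iv_i^2,\qquad E_i=\partial_i(a_iv_i)=a_i(v_{ii}+k_iv_i^2),\qquad Z=\frac X2-\partial_tv,
\]
with $X,P,Y$ as in \eqref{notation}. Then $Z$ is the left-hand side of \eqref{pointwise}, and the equation reads
\begin{equation}\label{eqv}
\partial_tv=\sum_ia_i(v_{ii}+m_iv_i^2)=\sum_iE_i+X .
\end{equation}
In particular $Y=X-\partial_tv=-\sum_iE_i$.

\begin{itemize}
\item \textbf{Step 1: The linearized operator.} Let
\[
L=\partial_t-\sum_ia_i(\partial_i^2+2m_iv_i\partial_i),\qquad K=\sum_ik_iE_i+P .
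\]
From \eqref{eqv} and its derivatives we obtain
\[
Lv=-\sum_im_iX_i=-(X+P),\qquad Lv_j=Kv_j,\qquad L\partial_tv=K\partial_tv .
\]

\item \textbf{Step 2: A Bochner identity.} The chain rule applied to $X_j=m_je^{k_jv}v_j^2$ gives
\[
LX_j=2KX_j-k_jX_j(X+P)-\sum_ia_ia_j\big(k_j^2v_i^2v_j^2+4k_jv_iv_jv_{ij}+2v_{ij}^2\big).
\]
We sum over $j$. After symmetrization in $(i,j)$, the double sum equals
\[
2\sum_{i,j}a_ia_j\Big(v_{ij}+\frac{k_i+k_j}2v_iv_j\Big)^2-P^2 .
\]
The two terms $P^2$ cancel, and we are left with
\begin{equation}\label{bochner}
LX=2KX-PX-2\sum_{i,j}a_ia_j\Big(v_{ij}+\frac{k_i+k_j}2v_iv_j\Big)^2 .
\end{equation}

\item \textbf{Step 3: Maximum principle.} The diagonal terms of the sum in \eqref{bochner} are the $E_i^2$. Discarding the others,
\[
LZ\le K(X-\partial_tv)-\frac{PX}2-\sum_iE_i^2=Y\sum_ik_iE_i+ZP-\sum_iE_i^2 .
\]
Since $q_i=2$, Lemma \ref{lem:algebra} shows that $LZ\le-Z^2/\gamma$ wherever $Z\ge0$. Lemma \ref{lem:max}, applied with $\gamma'=\gamma$ and initial time $t_0>0$, then gives $(t-t_0)Z\le\gamma$ for $t\ge t_0$. We let $t_0\to0$.\qedhere
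\end{itemize}
\end{proof}

\begin{remark}
The identity \eqref{bochner} does not use the sign of the $k_i$. Proposition \ref{prop:PM} therefore remains true when some $m_i$ lie in $(0,1)$, provided that $\alpha>0$ and that $k_*$ is replaced by $\max(k_*,0)$ in \eqref{H}.
\end{remark}

\subsection{Treating the $p$-Laplace equation}

Equation \eqref{PL} degenerates wherever one partial derivative vanishes, even for positive solutions, so we regularize the flux. This changes the effective exponents where $|u_i|$ is small, and the modified exponents need not satisfy \eqref{H}. We compensate by making the gradient term much more convex in that region. The idea of choosing the first-order term separately from the regularization appears, for the normalized $p$-Laplacian, in the work of Banerjee, Garofalo and Mahmoudian \cite{BGM}.

\begin{proposition}[Positive solutions of \eqref{PL}]\label{prop:PL}
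Assume \eqref{H}, and let $\bar u$ solve \eqref{PL} with $0\le u_0\in C_c^\infty(\R^d)$. Then $\bar u+\epsilon$ satisfies \eqref{pointwise} for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$, $t_*>0$ and $\gamma'>\gamma$. Constants may depend on these and on $u_0$, but not on the parameter $\eta\in(0,1)$ below.

\begin{itemize}
\item \textbf{Step 1: Regularization.} Choose smooth odd functions $G_i$ with $G_i'>0$ and $G_i(s)=|s|^{p_i-2}s$ for $|s|\ge1$. Let $g_i(s)=\eta^{p_i-1}G_i(s/\eta)$, and let $u^\eta$ solve
\[
\partial_tu^\eta=\sum_i\partial_ig_i(\partial_iu^\eta),\qquad u^\eta(0)=u_0 .
\]
This flow also satisfies \eqref{lip}. Thus the $u^\eta$ are non-negative, and uniformly bounded and Lipschitz in $(x,t)$. The equation is uniformly parabolic on the range of the gradient, so $u^\eta$ is smooth with bounded derivatives on $\R^d\times[0,t_*]$ \cite{LSU}. Since $|g_i(s)-|s|^{p_i-2}s|\le C\eta$, monotonicity of the flux and \eqref{lip} give
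\[
\frac12\frac{d}{dt}\|u^\eta-\bar u\|_{L^2}^2\le C\eta\sum_i\|\partial_iu^\eta-\partial_i\bar u\|_{L^1}\le C\eta .
\]
Hence $u^\eta\to\bar u$ locally uniformly as $\eta\to0$.

Next, take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $w(s)=\eta^{-1/2}\chi(s/\eta)$. Define $h_i$ and $\ell_i$ by
\[
h_i''=(p_i+w)g_i',\qquad h_i(0)=h_i'(0)=0,\qquad\ell_i(s)=\frac{s\,g_i''(s)}{g_i'(s)} .
\]
For $|s|\ge\eta$ we have $sg_i'=(p_i-1)g_i$ and $\ell_i=k_i$. By scaling, it follows that
\begin{equation}\label{errors}
\begin{gathered}
g_i'\ge C^{-1}\eta^{p_i-2},\qquad(\ell_i-k_i)^2\le C\eta^{1/2}w,\\
|h_i'-p_ig_i|+|sg_i'-(p_i-1)g_i|\le C\eta^{p_i-3/2}.
\end{gathered}
\end{equation}
In particular, on bounded sets both $h_i(s)$ and $sh_i'(s)/p_i$ are equal to $|s|^{p_i}+O(\eta^{1/2})$.

\item \textbf{Step 2: The evolution of $Z$.} From now on $u=u^\eta+\epsilon$, and the functions of Step 1 with index $i$ are evaluated at $u_i$. Let $a_i=g_i'$, $w_i=w(u_i)$, and
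\[
X_i=\frac{h_i}{u^2},\qquad b_i=\frac{\sqrt{a_i}\,u_i}{u},\qquad c_i=\frac{h_i'}{p_iu\sqrt{a_i}},\qquad H_{ij}=\frac{\sqrt{a_ia_j}\,u_{ij}}{u}.
\]
We set $Z=\frac X2-\frac{\partial_tu}u=\frac X2-\sum_iH_{ii}$ and keep the notation \eqref{notation}. By \eqref{errors},
\begin{equation}\label{relations}
b_i=(1+k_i)c_i+O(\eta^{1/2}),\qquad X_i=b_ic_i+O(\eta^{1/2}),
\end{equation}
and $b_i,c_i,X_i,Y,Z$ are bounded independently of $\eta$.

The operator $\mathcal L=\partial_t-\sum_i\partial_i(a_i\partial_i\,\cdot)$ satisfies
\[
\mathcal L\partial_tu=\mathcal Lu_j=0,\qquad\mathcal Lu=-u\sum_i\ell_iH_{ii}.
\]
The chain rule applied to $uX_j=h_j(u_j)/u$ then yields
\[
\frac{\mathcal L(uX_j)}u=X_j\sum_i\ell_iH_{ii}-\sum_i\big(S_{ij}+w_jH_{ij}^2\big),
\]
where $S_{ij}=2X_jb_i^2-2p_jb_ic_jH_{ij}+p_jH_{ij}^2$. The operator $L\psi=u^{-1}\big(\mathcal L(u\psi)-\psi\mathcal Lu\big)$ has the form required in Lemma \ref{lem:max}, and
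\[
LZ=Y\sum_i\ell_iH_{ii}-\frac12\sum_{i,j}\big(S_{ij}+w_jH_{ij}^2\big).
\]
By \eqref{errors} and Young's inequality, $Y(\ell_i-k_i)H_{ii}-\frac12w_iH_{ii}^2\le C\eta^{1/2}$. Therefore
\begin{equation}\label{LZ}
LZ\le Y\sum_ik_iH_{ii}-\frac12\sum_{i,j}S_{ij}+C\eta^{1/2}.
\end{equation}

\item \textbf{Step 3: Passing to the limit at a maximum point.} We claim that $tZ\le\gamma'$ on $\R^d\times[0,t_*]$ for all small $\eta$. If not, along a sequence $\eta\to0$, Lemma \ref{lem:max} provides points where $Z>\gamma'/t_*$ and $LZ>-Z^2/\gamma'$. The right-hand side of \eqref{LZ} is at most $C(1+|H|)-|H|^2$, so the symmetric matrix $H$ is bounded at these points.

We extract a subsequence along which the values of $b,c,X_i,Z,H$ converge, and denote the limits by the same letters. By \eqref{relations}, $b_i=(1+k_i)c_i$ and $X_i=b_ic_i\ge0$. Moreover $Z>0$ and
\begin{equation}\label{limit}
-\frac{Z^2}{\gamma'}\le Y\sum_ik_iH_{ii}-\frac12\sum_{i,j}S_{ij}.
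\end{equation}

\item \textbf{Step 4: Exploiting the mixed derivatives.} For these limits, completing the square gives
\[
S_{ij}=p_j(H_{ij}-b_ic_j)^2+k_jb_i^2c_j^2 .
\]
Let $E_i=H_{ii}-X_i$, so that $\sum_iE_i=-Y$ and $S_{ii}=p_iE_i^2+k_iX_i^2$. For $i\ne j$, we use $H_{ij}=H_{ji}$ and $p_i,p_j\ge2$ to get
\begin{align*}
S_{ij}+S_{ji}&\ge(b_ic_j-b_jc_i)^2+k_jb_i^2c_j^2+k_ib_j^2c_i^2\\
&=c_i^2c_j^2\big[(k_i-k_j)^2+k_j(1+k_i)^2+k_i(1+k_j)^2\big]\\
&=c_i^2c_j^2(k_i+k_j)(1+k_i)(1+k_j)=(k_i+k_j)X_iX_j .
\end{align*}
Summing, $\sum_{i,j}S_{ij}\ge\sum_ip_iE_i^2+PX$. Inserting this in \eqref{limit} and applying Lemma \ref{lem:algebra}, we find
\[
-\frac{Z^2}{\gamma'}\le Y\sum_ik_iE_i+ZP-\frac12\sum_ip_iE_i^2\le-\frac{Z^2}\gamma .
\]
This contradicts $\gamma'>\gamma$, and the claim follows.

\item \textbf{Step 5: Removing the regularization.} For small $\eta$ and $0<t\le t_*$, we have shown that
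\[
\partial_tu^\eta+\frac{\gamma'}t(u^\eta+\epsilon)\ge\frac12\sum_i\frac{|\partial_iu^\eta|^{p_i}}{u^\eta+\epsilon}-C\eta^{1/2}.
\]
The first derivatives of $u^\eta$ converge weakly-$*$, and the right-hand side is convex in the gradient. So the inequality passes to the limit in distributions, and then holds a.e.\ because $\bar u$ is Lipschitz. We let $\gamma'\to\gamma$ and $t_*\to\infty$.\qedhere
\end{itemize}
\end{proof}

\section{Proof of the main Theorem}

For both equations, $u$ is the pointwise limit of a uniformly bounded sequence $u^{(n)}$ of positive, locally Lipschitz functions satisfying \eqref{pointwise}. For \eqref{PM} we take $u^{(n)}=u_{1/n}$. For \eqref{PL} we add $1/n$ to solutions whose data are non-negative, belong to $C_c^\infty$, and converge uniformly to $u_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $t^\gamma u^{(n)}$ is non-decreasing in $t$, hence so is $t^\gamma u$. For $0\le\varphi\in C_c^\infty(\R^d\times(0,\infty))$ we have
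\begin{equation}\label{weak}
\frac12\iint I[u^{(n)}]\,\varphi\le\iint u^{(n)}\Big(\frac\gamma t\varphi-\partial_t\varphi\Big).
\end{equation}
The right-hand side converges. Thus $\partial_i(u^{(n)})^{(k_i+1)/q_i}$ is bounded in $L^{q_i}_{loc}$, and converges weakly to $\partial_iu^{(k_i+1)/q_i}$. By lower semi-continuity, \eqref{weak} holds for $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:harnack}]
We prove the two points in turn.
\begin{itemize}
\item \textbf{Regularizing effects.} By conservation of mass and monotonicity of $t^\gamma u$,
\[
\|u(t)-u(s)\|_{L^1}=2\int(u(s)-u(t))_+\le2\big(1-(s/t)^\gamma\big)M\le2\gamma M\log(t/s).
\]
For the bound on $\int I[u(t)]$, we use \eqref{weak} for $u$, with $\varphi$ the product of a function of time and a spatial cut-off increasing to $1$.

\item \textbf{Harnack inequality.} Let $n$ be so large that $z=u^{(n)}$ satisfies $z(x,s)>\frac9{10}\lambda$. Set $\xi=\frac{y-x}{t-s}$ and
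\[
f(r)=(r/s)^\gamma\,z\big(x+(r-s)\xi,\,r\big),\qquad s\le r\le t .
\]
By Fubini's theorem, after an arbitrarily small spatial translation of the segment, we may assume that $z$ is differentiable and satisfies \eqref{pointwise} at a.e.\ point of it. Since $I[z]/z\ge\sum_iz^{k_i}|\partial_i\log z|^{q_i}$, Young's inequality gives
\[
(\log f)'\ge\sum_i\Big(\frac12z^{k_i}|\partial_i\log z|^{q_i}+\xi_i\,\partial_i\log z\Big)\ge-C\sum_i\Big(\frac{|\xi_i|^{q_i}}{z^{k_i}}\Big)^{\frac1{q_i-1}}.
\]
By assumption $|\xi_i|^{q_i}\le c_R\lambda^{k_i}(t-s)^{1-q_i}$. As long as $f\ge\lambda/2$ we have $z\ge\lambda/(2R^\gamma)$, and hence $(\log f)'\ge-\frac1{2(t-s)}$ if $c_R$ is small enough. Because $\frac9{10}e^{-1/2}>\frac12$, the function $f$ never reaches $\lambda/2$. By continuity of $z$ we conclude that $z(y,t)\ge\lambda/(2R^\gamma)$, and we let $n\to\infty$.\qedhere
\end{itemize}
\end{proof}

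\section{Free boundaries and Barenblatt profiles}

\subsection{Regularity of the arrival time}

We follow the strategy of Caffarelli and Friedman \cite{CF}, with balls replaced by the boxes $Q(\omega,\tau)$. If $u$ vanishes at a point, the Harnack inequality bounds it at earlier times, and Lemma \ref{lem:speed} then limits how fast an empty region around that point can shrink.

\begin{proof}[Proof of Theorem \ref{thm:fb}]
Write $T_*=\min(T,t_*)$, and let $\mathcal K\subset\R^d\setminus\supp u_0$ be compact. By Corollary \ref{cor:harnack},
\begin{equation}\label{zero}
u(t)=0\text{ a.e.\ near }x\quad\Longrightarrow\quad T(x)\ge t .
\end{equation}

\begin{itemize}
\item \textbf{Step 1: Initialization.} Since $u$ is bounded, Lemma \ref{lem:speed} with $t_1=0$ provides $r_0>0$ and $s_0\in(0,t_*/3)$ such that $u(s)=0$ a.e.\ on $B_{r_0}(x_0)$ for all $x_0\in\mathcal K$ and $s\le3s_0$. In particular $T_*\ge3s_0$ on $\mathcal K$.

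Fix $x_0\in\mathcal K$ and $t_0\in[2s_0,T_*(x_0))$, so that $u(x_0,t_0)=0$. Say that a pair $(\omega,\tau)$ is \emph{empty} if $u(t_0-\tau)=0$ a.e.\ on $x_0+Q(\omega,\tau)$. If we choose $\omega_0$ with $Q(\omega_0,t_*)\subset B_{r_0}(0)$, then $(\omega_0,t_0-s_0)$ is empty.

\item \textbf{Step 2: From one box to the next.} Suppose that $(\omega,\tau)$ is empty and that $t_0\le R(t_0-\tau)$. Choose $\Lambda\ge1$ with $c_R\Lambda^{k_i}\ge2$ for all $i$. For $x\in x_0+Q(\omega,\tau)$ and $s\in[t_0-\tau,t_0-\frac\tau2]$ we have
\[
|x_i-x_{0,i}|^{q_i}\le c_R(\Lambda\omega)^{k_i}(t_0-s).
\]
As $u(x_0,t_0)=0$, the Harnack inequality forces $u(x,s)<\Lambda\omega$. By Lemma \ref{lem:speed}, the pair $(b\omega,(1-\vartheta_R)\tau)$ is empty, where $\vartheta_R$ depends only on $R$ and the exponents.

\item \textbf{Step 3: Iteration.} We first apply Step 2 with $R=t_*/s_0$, until $\tau\le s_0$. The number of steps needed is bounded independently of $x_0$ and $t_0$. From then on we can take $R=2$. After $j$ further steps, we obtain an empty pair with $\tau\le s_0(1-\vartheta_2)^j$, whose box contains the ball $B_{c\rho^j}(0)$. Here
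\[
\rho=\min_i\big(b^{k_i}(1-\vartheta_2)\big)^{1/q_i},
\]
and $c>0$ does not depend on $x_0$, $t_0$ or $j$. By \eqref{zero}, $T(x)\ge t_0-s_0(1-\vartheta_2)^j$ whenever $|x-x_0|<c\rho^j$. Letting $t_0\to T_*(x_0)$, we get
\[
T_*(x)\ge T_*(x_0)-C|x-x_0|^\nu,\qquad\nu=\frac{\log(1-\vartheta_2)}{\log\rho}.
\]
For $x\in\mathcal K$ we may exchange $x$ and $x_0$, which ends the proof.\qedhere
\end{itemize}
\end{proof}

\subsection{Regularity of the profiles}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $B(x,t)$, $t\ge1$, be the self-similar solution with profile $F$.
\begin{itemize}
\item \textbf{Lipschitz bound.} On the open set $\{F>0\}$, the profile belongs to $W^{1,1}_{loc}$. For \eqref{PM} it is smooth there by interior estimates, and for \eqref{PL} it has finite energy. On $\{B>0\}$ we thus have $t\partial_tB=-\alpha B-\sum_i\beta_ix_i\partial_iB$, and \eqref{AB} holds a.e., with $t-1$ in place of $t$. Let $\zeta_i=\partial_i\log F$. Choosing a suitable $t\in(2,3)$ and using that $\supp F$ is bounded, we obtain
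\[
\sum_iF^{k_i}|\zeta_i|^{q_i}\le C+C\sum_i|\zeta_i|\qquad\text{a.e.\ in }\{F>0\}.
\]
Young's inequality gives $C|\zeta_i|\le\frac12F^{k_i}|\zeta_i|^{q_i}+C'F^{-k_i/(q_i-1)}$. As $F$ is bounded, we deduce that $F^{k_i}|\zeta_i|^{q_i}\le CF^{-\theta}$, and so
\[
|F^\theta\zeta_i|^{q_i}\le CF^{\theta(q_i-1)-k_i}\le C .
\]
The continuous function $F^\theta$ therefore has bounded gradient where it is positive, and it is Lipschitz on $\R^d$.

\item \textbf{Optimality.} Suppose that $F^{\theta'}$ is Lipschitz with $\theta'<\theta=k_j/(q_j-1)$. Up to a reflection, $a=\max\{x_j:\ x\in\supp F\}$ is positive, and $F\le C(a-x_j)_+^{1/\theta'}$. For small $h>0$, the support of $B(1+h)$ contains a point $y$ with $y_j=(1+h)^{\beta_j}a$. The number $r=y_j-a$ is comparable to $h$, and
\[
B\le\omega:=Cr^{1/\theta'}\qquad\text{on }\{x_j\ge a\}\times[1,1+h].
\]
Let $\tau=r^{q_j}\omega^{-k_j}$. Then $y+Q(\omega,\tau)$ lies in $\{x_j>a\}$, where $B(1)=0$. Since $q_j-1-k_j/\theta'<0$, we have $\tau/h\to\infty$ as $h\to0$. For small $h$, Lemma \ref{lem:speed} then shows that $B(1+h)$ vanishes near $y$, a contradiction.\qedhere
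\end{itemize}
\end{proof}

\section{Failure for strong anisotropy}

As in Giaquinta's example for anisotropic elliptic equations \cite{Gia}, we separate one variable from the others. This reduces \eqref{PM} to a semilinear heat equation with the Sobolev exponent. Its positive steady states are unstable because they intersect each other, a mechanism studied by Gui, Ni and Wang \cite{GNW}.

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Write $n=d-1$, $x=(x_1,y)\in\R\times\R^n$, $m=m_1=\frac{n+2}{n-2}$ and $k=m-1$. Suppose that $\partial_tu\ge-Cu/t$ for every solution with datum in $C_c$.

\begin{itemize}
\item \textbf{Step 1: Separable solutions.} The function $U=|x_1|^{2/k}w(y,t)$ solves \eqref{PM} if and only if
\begin{equation}\label{fujita}
\partial_tw=\Delta w+c_0w^m,\qquad c_0=\frac{2m}k\Big(\frac{2m}k-1\Big)>0 .
\end{equation}
For a suitable $A>0$, the function $W=A(1+|y|^2)^{-(n-2)/2}$ is a steady state. By uniqueness for the radial ODE, the smooth non-negative radial steady states are $0$ and the functions $\lambda^{(n-2)/2}W(\lambda y)$, $\lambda>0$. These exceed $W$ at the origin if $\lambda>1$, and near infinity if $\lambda<1$. Hence the only radial steady states between $0$ and $W$ are $0$ and $W$.

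For $\sigma\in(\frac12,1)$, let $w_\sigma$ solve \eqref{fujita} with datum $\sigma W$. This datum is a stationary supersolution. So $w_\sigma$ is global, positive, radial, and non-increasing in time.

\item \textbf{Step 2: The estimate passes to $w_\sigma$.} Let $U=|x_1|^{2/k}w_\sigma$. Let $u^\infty$ be the pointwise supremum of the solutions $u$ with data in $C_c$ satisfying $0\le u_0\le U(0)$. Each such $u$ is bounded, so $(u^{m_i}-U^{m_i})_+\le C_u(u-U)_+$. Lemma \ref{lem:kato} with test functions approximating $e^{-\langle x\rangle}$, followed by Gr\"onwall's lemma, gives $u\le U$ a.e.

By comparison, $u^\infty$ is the increasing limit of the solutions with data $\chi_jU(0)$, where $\chi_j$ is an increasing sequence of cut-offs equal to $1$ on $B_j(0)$. By dominated convergence, $u^\infty$ is a distributional solution with datum $U(0)$, and $\partial_tu^\infty\ge-Cu^\infty/t$.

The definition of $u^\infty$ is invariant under $u\mapsto|\lambda|^{-2/k}u(\lambda x_1,y,t)$ for $\lambda\ne0$. Thus $u^\infty=|x_1|^{2/k}\tilde w(y,t)$ for $x_1\neq0$, where $\tilde w$ is a bounded distributional solution of \eqref{fujita} with datum $\sigma W$. Bounded solutions are unique, so $\tilde w=w_\sigma$, and
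\begin{equation}\label{slow}
-\frac Ct\,W\le\partial_tw_\sigma\le0 .
\end{equation}

\item \textbf{Step 3: Contradiction.} As $t\to\infty$, $w_\sigma$ decreases to a radial steady state below $\sigma W$, which must be $0$. So there is a time $t_\sigma$ with $w_\sigma(0,t_\sigma)=\frac12W(0)$. By continuous dependence on the datum, $t_\sigma\to\infty$ as $\sigma\to1$. By \eqref{slow} and elliptic estimates, a subsequence of $w_\sigma(\cdot,t_\sigma)$ converges locally uniformly to a radial steady state between $0$ and $W$, with value $\frac12W(0)$ at the origin. This contradicts Step 1.\qedhere
\end{itemize}
\end{proof}

\end{document}
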